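\documentclass{article}
\usepackage{amsmath,amssymb}
\def\EE{\mathbb E}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\Id{\mathrm{Id}}
\def\tr{\operatorname{tr}}
\def\KL{\operatorname{KL}}
\def\ggF{\langle\langle g\,g\,F\rangle\rangle}
\def\convinp{\stackrel{P}{\longrightarrow}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}[section]

\title{The tri-spectrum barrier: how many phases does resampling in the frequency domain need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Resampling methods built on the periodogram, skip-sampling among them, miss the tri-spectrum term in the variance of a spectral mean. We prove that the fault lies with the periodogram itself. Any confidence interval computed from the periodogram at the Fourier frequencies, whose length is of order $T^{-1/2}$ for Gaussian data, has asymptotic coverage arbitrarily close to zero for some weakly dependent process. We then find how much more of the Discrete Fourier Transform (DFT) is needed. Given the whole periodogram and $N$ phases, the limit law of a spectral mean or ratio statistic can be consistently estimated if and only if $N/T^{2/3}\to\infty$, and the phases of a single skip-sample suffice. The lower bounds rest on a dimension-free inequality for random determinants. It also gives the joint law of all periodogram ordinates, in total variation, for a class of non-Gaussian linear processes.
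\end{abstract}

\section{Introduction}

Resampling in the frequency domain goes back to Hurvich and Zeger (1987) and Franke and H\"ardle (1992). Its premise is that the periodogram ordinates of a stationary series can be handled much like independent observations. The local bootstrap of Paparoditis and Politis (1999), the empirical likelihood of Nordman and Lahiri (2006), and the {\it skip-sampling} of McElroy and Politis (2022) all build on this premise. They also share a limitation, analyzed by Dahlhaus and Janas (1996). The limit variance of a spectral mean, such as a sample autocovariance, has a term involving the tri-spectrum, and the methods are valid only when that term vanishes.

Many repairs have been proposed. Janas and Dahlhaus (1994) and Kreiss and Paparoditis (2003) add a time-domain step for linear processes. Meyer et al.\ (2020), Yu et al.\ (2023) and Rademacher et al.\ (2026) cover nonlinear processes by using periodograms of blocks of data. Shao (2009) self-normalizes with recursive estimates, while Taniguchi (1982) and Subba Rao (2018) use products of DFT ordinates at different frequencies.

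Each repair draws on information beyond the periodogram of the full sample. To our knowledge it has not been shown that this is necessary, since the known negative results concern particular schemes. Nor is it obvious: the missing term is the accumulated covariance of the periodogram ordinates, and is thus a feature of their joint law. To rule out every method, one must control all the ordinates at once. For Gaussian series, Choudhuri et al.\ (2004) showed that the law of the DFT is contiguous to Whittle's model of independent ordinates. For non-Gaussian series this fails in general; see the discussion in Tang et al.\ (2021).

Our starting point is that contiguity can be restored by discarding the phases. This leads to three results.
\begin{itemize}
\item No periodogram-based confidence interval of length $O_P(T^{-1/2})$ has a positive asymptotic confidence level over the usual class of weakly dependent processes (Theorem \ref{th:zero}).
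\item Consistent estimation of the limit law remains impossible if $O(T^{2/3})$ phases are supplied as well. With any larger order of phases, a corrected form of skip-sampling is consistent (Theorems \ref{th:lower} and \ref{th:upper}).
\item For linear processes with symmetric, nearly Gaussian innovations, the whole periodogram is close in total variation to a normalized Gaussian periodogram times one random scalar (Theorem \ref{th:tv}).
\end{itemize}

Section \ref{se:setup} fixes the framework. The determinant inequality and the results on the joint law of the periodogram are in Section \ref{se:key}, and their consequences for resampling are in Section \ref{se:resampling}.

\section{Problem setup}\label{se:setup}

We observe ${\bf X}=[X_1,\ldots,X_T]'$ from a strictly stationary series with mean zero and spectral density $f(\lambda)=\sum_k \mathrm{Cov}(X_0,X_k)e^{-ik\lambda}$. For $x\in\RR^T$ put
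\[
\widetilde x_j=T^{-1/2}\sum_{t=1}^T x_te^{-it\lambda_j},\qquad \lambda_j=2\pi j/T,
\]
with $j\in\ZZ_T$, the integers modulo $T$. The periodogram is $I_T(\lambda_j)=|\widetilde X_j|^2$. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ the Frobenius norm. The letters $c,C$ denote positive constants that may change from line to line; they are absolute unless a subscript indicates otherwise.

\subsection{Spectral means and ratio statistics}

We use the cumulant condition and the notation of McElroy and Politis (2022).

\medskip\noindent{\bf Assumption (B)}: All moments exist, and for all $k\ge2$ and $1\le j<k$,
\[
\sum_{h_1,\ldots,h_{k-1}}(1+|h_j|)\,|\mathrm{cum}(X_{h_1},\ldots,X_{h_{k-1}},X_0)|<\infty .
\]

Let $F_k$ be the Fourier series of these cumulants, so that $F_2=f$, and $F=F_4$ is the tri-spectrum. By Theorem 4.3.2 of Brillinger (1981), uniformly in the indices,
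\begin{equation}\label{eq:cum}
\mathrm{cum}(\widetilde X_{j_1},\ldots,\widetilde X_{j_k})
=T^{1-k/2}F_k(\lambda_{j_1},\ldots,\lambda_{j_{k-1}})\,{\bf 1}\{j_1+\cdots+j_k=0\}+O(T^{-k/2}).
\end{equation}

Let $g$ be a real function of bounded variation on $[-\pi,\pi]$. Write $\langle g\rangle=(2\pi)^{-1}\int_{-\pi}^\pi g$ and $g^\star(\lambda)=g(\lambda)+g(-\lambda)$. The {\it spectral mean} $\theta=\langle gf\rangle$ is estimated by $\widehat\theta_T=T^{-1}\sum_{j\ne0}g(\lambda_j)I_T(\lambda_j)$, with the frequencies taken in $(-\pi,\pi]$. Under Assumption (B), $\sqrt T(\widehat\theta_T-\theta)$ converges in law to $N(0,v)$ (Brillinger, 1981, Section 5.10), where
\begin{equation}\label{eq:v}
v=\langle gg^\star f^2\rangle+\ggF,\qquad
\ggF=\frac1{(2\pi)^2}\int_{-\pi}^{\pi}\int_{-\pi}^{\pi} g(\lambda)g(\omega)F(\lambda,-\lambda,\omega)\,d\lambda\,d\omega .
\end{equation}
For a {\it ratio} $\theta=\langle g_1f\rangle/\langle g_2f\rangle$ with $\langle g_2f\rangle\neq0$, the same holds with $g=g_1-\theta g_2$ and with $v$ divided by $\langle g_2f\rangle^2$. To exclude trivial parameters, we always assume that $g^\star\ne0$ in $L^2$ and, for ratios, that $g_1^\star,g_2^\star$ are linearly independent in $L^2$.

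\subsection{Hiding the phases}

\begin{Definition}
Let $A=-A$ be a nonrandom subset of $\ZZ_T$. A statistic is {\rm $A$-based} if it is a function of $(|\widetilde X_j|)_{j\in\ZZ_T}$, of $(\widetilde X_j)_{j\in A}$, and of random numbers independent of the data. If $A=\emptyset$, it is {\rm periodogram-based}.
\end{Definition}

The value of the phases in $A$ will be measured by the normalized additive energy
\[
Q_A=T^{-2}\,\#\{(j_1,j_2,j_3,j_4)\in A^4: j_1+j_2+j_3+j_4=0\}\ \le\ |A|^3/T^2 .
\]

Define a random real orthogonal circulant matrix $U$ by $(\widetilde{Ux})_j=\zeta_j\widetilde x_j$, where $\zeta_{-j}=\bar\zeta_j$ and $\zeta_j=1$ for $j\in A$. For the other pairs $\{j,-j\}$, the $\zeta_j$ are independent and uniform on the unit circle, or on $\{-1,1\}$ if $j=-j$. We take $U$ independent of everything else. For $A=\emptyset$ this is the phase randomization of Theiler et al.\ (1992). An $A$-based statistic has the same value at $x$ and at $Ux$.

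Let $\gamma$ be the law of a standard Gaussian vector ${\bf Z}$, and let $\|\cdot\|_\gamma$ be the norm of $L^2(\gamma)$. All densities are taken with respect to $\gamma$. If ${\bf X}$ has density $H$, then $U{\bf X}$ has density
\[
\Pi H(x)=\EE H(U'x).
\]
Since $U$ is Haar distributed on a group, $\Pi$ is an orthogonal projection of $L^2(\gamma)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
P(U{\bf X}\in B)\le\|\Pi H\|_\gamma\,\gamma(B)^{1/2}.
\end{equation}
We also use the standard bound, in terms of Kullback--Leibler divergence,
\begin{equation}\label{eq:ent}
P(B)\le\frac{\KL(P,P')+\log2}{\log(1/P'(B))}.
\end{equation}
Both bounds remain valid for events that involve independent random numbers. Recall that $P_T$ is {\it contiguous} to $P'_T$ if $P'_T(B_T)\to0$ implies $P_T(B_T)\to0$. A bounded norm in (\ref{eq:cs}), or a bounded divergence in (\ref{eq:ent}), gives contiguity.

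\begin{Proposition}\label{pr:U}
For $0\le\eta\le c$, we have $\EE\exp(\eta\sum_{s,t}U_{st}^4)\le\exp\{C\eta(1+Q_A)\}$.
\end{Proposition}

\paragraph{Proof of Proposition \ref{pr:U}.}
Write $U_{st}=T^{-1}\sum_j\zeta_je^{i(s-t)\lambda_j}=a_{s-t}+r_{s-t}+r'_{s-t}$. Here $a$ collects the terms with $j\in A$, $r$ those with $j\notin A$ and $j\ne-j$, and $r'$ the rest. Then $T\sum_ta_t^4=Q_A$ and $|r'_t|\le2/T$.

Put $Y=(T\sum_tr_t^4)^{1/4}$. Each $r_t$ is a sum of at most $T$ independent centered variables bounded by $2/T$, so $\EE Y^4\le C$. By Parseval's identity, $Y\le T^{1/4}$, and $Y$ is a $CT^{-1/4}$-Lipschitz function of the independent uniform angles. A uniform variable is a Lipschitz image of a Gaussian one, so Gaussian concentration gives $\EE\exp\{c\sqrt T(Y-\EE Y)^2\}\le2$. Since
\[
Y^4\le8(\EE Y)^4+8\sqrt T\,(Y-\EE Y)^2,
\]
we get $\EE e^{cY^4}\le C$. The claim follows from $\sum U_{st}^4\le27(Q_A+Y^4+16)$ and Jensen's inequality. $\quad\Box$

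\subsection{Innovations and filters}

\noindent{\bf Assumption (G$_\delta$)}: The $\epsilon_t$ are i.i.d.\ copies of $W+\sqrt{1-\tau}\,Z$, where $Z$ is standard Gaussian and $\tau=\EE W^2$. The variable $W$ is symmetric and independent of $Z$, and $\EE W^{2k}\le\delta^k(2k-1)!!$ for all $k\ge1$.

\medskip
Any symmetric $W$ with $W^2\le\delta$ qualifies. We write $\kappa_k$ for the cumulants of $\epsilon_t$; the excess kurtosis $\kappa_4$ can have either sign.

We shall represent these laws as mixtures of Gaussians with {\it complex} variances. For a complex symmetric matrix $D$ with $\|D\|<1/3$, define
\[
h_D(x)=\det(\Id+D)^{-1/2}\exp\{x'D(\Id+D)^{-1}x/2\}\in L^2(\gamma).
\]
Powers of determinants are defined through the power series of the logarithm. For real $D$, $h_D$ is the density of $N(0,\Id+D)$. Clearly $\overline{h_D}=h_{\bar D}$ and $h_D(U'x)=h_{UDU'}(x)$. Gaussian integration for real matrices, followed by analytic continuation, gives
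\begin{equation}\label{eq:gauss}
\int h_D(x)e^{z'x-z'z/2}\,d\gamma=e^{z'Dz/2},\qquad
\int h_{D_1}h_{D_2}\,d\gamma=\det(\Id-D_1D_2)^{-1/2}.
\end{equation}
Let $H=\EE h_D$ for a random $D$ with $\|D\|\le1/4$, and let $D_1,D_2$ be independent copies of $D$. Then
\begin{equation}\label{eq:second}
\|\Pi H\|_\gamma^2=\int\bar H\,\Pi H\,d\gamma=\EE\det(\Id-\bar D_1UD_2U')^{-1/2}.
\end{equation}

\begin{Proposition}\label{pr:mix}
Under Assumption (G$_\delta$) with $0<\delta\le1/24$, the density $h$ of $\epsilon_t$ equals $\EE h_d$ for a complex random variable $d$ with $|d|=6\delta$ and $\EE d=0$.
\end{Proposition}

\paragraph{Proof of Proposition \ref{pr:mix}.}
Expand
\[
\phi(z):=\EE e^{z\epsilon_t-z^2/2}=e^{-\tau z^2/2}\,\EE e^{zW}=\sum_{k\ge0}m_k\frac{(z^2/2)^k}{k!}.
\]
Then $m_0=1$, $m_1=0$, and $|m_k|\le(2\delta)^k$ by the binomial theorem. Let $d=6\delta e^{i\alpha}$, where $\alpha\in[0,2\pi]$ has Lebesgue density
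\[
\frac1{2\pi}\Big\{1+2\sum_{k\ge2}m_k(6\delta)^{-k}\cos k\alpha\Big\}.
\]
This is positive because $2\sum_{k\ge2}3^{-k}<1$. We have $\EE d^k=m_k$ for all $k$. By (\ref{eq:gauss}), the measures $h\,d\gamma$ and $(\EE h_d)\,d\gamma$ have the same Laplace transform, so they coincide. $\quad\Box$

\medskip\noindent{\bf Assumption (L)}: The real filter $\{\psi_k\}$ satisfies $\sum_{k\in\ZZ}(1+|k|)|\psi_k|<\infty$, and $\psi(\lambda)=\sum_k\psi_ke^{-ik\lambda}$ has no real zeros.

\medskip
Let $\Psi$ be the circulant matrix with eigenvalues $\psi(\lambda_j)$; it commutes with $U$. The next result lets us replace the filter by $\Psi$.

\begin{Proposition}\label{pr:edge}
Suppose that, given some $\sigma$-field, $\{e_t\}_{t\in\ZZ}$ is Gaussian with mean $\{W_t\}$ and covariance operator $\Sigma$, where $\Id/2\le\Sigma\le2\,\Id$. Suppose that the $W_t$ are centered and uncorrelated, with variance at most one. Let $X_t=\sum_k\psi_ke_{t-k}$ under Assumption (L), and let ${\bf e}=[e_1,\ldots,e_T]'$. Then both Kullback--Leibler divergences between the laws of ${\bf X}$ and $\Psi{\bf e}$ are at most $C_\psi$.
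\end{Proposition}

\paragraph{Proof of Proposition \ref{pr:edge}.}
Let $B_1,B_2$ be $T\times\ZZ$ matrices with singular values in $[a,1/a]$. Conditionally, $B_ie$ is Gaussian with mean $B_iW$ and covariance $B_i\Sigma B_i'$. The formula for the divergence between Gaussian laws and the joint convexity of the divergence give
\begin{equation}\label{eq:kl}
\KL(B_1e,B_2e)\le C_a\EE\big\{|(B_1-B_2)W|^2+\|B_1\Sigma B_1'-B_2\Sigma B_2'\|_2^2\big\}\le C_a\|B_1-B_2\|_2^2 .
\end{equation}
The maps $e\mapsto{\bf X}$ and $e\mapsto\Psi{\bf e}$ have singular values between $\min|\psi|$ and $\max|\psi|$. Moreover,
\begin{equation}\label{eq:edge}
{\bf X}-\Psi{\bf e}=\sum_k\psi_k\Delta_ke,\qquad(\Delta_ke)_t=e_{t-k}-e_{(t-k)\bmod T},
\end{equation}
with residues taken in $\{1,\ldots,T\}$. As $\Delta_k$ has at most $|k|$ nonzero rows, $\|\Delta_k\|_2\le\sqrt{2|k|}$. Now apply (\ref{eq:kl}). $\quad\Box$

\section{The joint law of the periodogram: a determinant inequality and some key results}\label{se:key}

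Bounding a quantity like (\ref{eq:second}) is the second moment method of minimax testing; see Ingster and Suslina (2003). The trivial bound is exponential in $T$, and we need one that does not grow. Traces of fixed products of randomly phased and incoherent matrices are known to be small (Tulino et al., 2010; Anderson and Farrell, 2014). The next theorem bounds an exponential moment of the whole log-determinant. Its proof combines the leave-one-out resolvent argument of random matrix theory with two concentration inequalities, which we now state.

Let $Y$ be a bounded real function of finitely many independent variables, and let $Y^k$ be its value when the $k$th variable is replaced by an independent copy. Let $\Lambda_\pm(Y)$ be the conditional expectation of $\sum_k(Y-Y^k)_\pm^2$ given the original variables. Then
\begin{align}
\EE|Y-\EE Y|^{2p}&\le C\,\EE\{\Lambda_+(Y)+\Lambda_-(Y)\}^p,\qquad p=1,2,\label{eq:es}\\
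\log\EE e^{Y}&\le\EE Y+\tfrac12\log\EE e^{3\Lambda_+(Y)}.\label{eq:ees}
\end{align}
These follow from Theorem 2 of Boucheron et al.\ (2005) and from Theorem 2 of Boucheron et al.\ (2003), the latter with $\lambda=1$ and $\theta=1/3$.

\begin{Theorem}\label{th:det}
There is an absolute constant $\delta_0\in(0,1/8]$ with the following property. Let $V=\mathrm{diag}(V_1,\ldots,V_n)$ have independent complex symmetric blocks of size at most four, with $\EE V_a=0$ and $\|V_a\|\le1$. Let $J$ be a nonrandom complex symmetric matrix with corresponding blocks $J_{ab}$ and $\|J\|\le\delta_0$. Then
\[
\EE|\det(\Id-VJ)|^{-1/2}\le e^{CN(J)},\qquad N(J)=\sum_a\|J_{aa}\|_2^2+\sum_{a,b}\|J_{ab}\|_2^4 .
\]
\end{Theorem}

\paragraph{Proof of Theorem \ref{th:det}.}
Put $\delta=\|J\|$, $N=N(J)$ and $G=G(V)=J(\Id-VJ)^{-1}$. The matrix $G$ is symmetric, $\|G\|\le2\delta$, and
\[
G=J+JVG,\qquad G(V)-G(V^\circ)=G(V)(V-V^\circ)G(V^\circ).
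\]
Define
\[
\beta_{ab}=\|G_{ab}\|_2^2,\qquad S=\sum_a\beta_{aa},\qquad R=\sum_{a,b}\beta_{ab}^2,\qquad \Phi=-\tfrac12\log|\det(\Id-VJ)|.
\]
The symmetric matrix $\beta$ has row sums at most $4\|G\|^2$, so $\|\beta\|\le16\delta^2$.

Suppose that $V_k$ is changed to $V_k+\Delta$, again of norm at most one, and mark the new values by a superscript $k$. Then $\|\Delta G_{kk}\|\le1/2$. The resolvent identity gives $G^k_{ab}-G_{ab}=G_{ak}\Delta(\Id-G_{kk}\Delta)^{-1}G_{kb}$, and the determinant is multiplied by $\det(\Id-\Delta G_{kk})$. Hence
\begin{equation}\label{eq:one}
\|G^k_{ab}-G_{ab}\|_2^2\le16\,\beta_{ak}\beta_{kb},\qquad|\Phi^k-\Phi|^2\le C_1\beta_{kk},
\end{equation}
with $C_1$ absolute.

{\it Step 1: the mean of $G$.} Let $G^{(a)}$ be $G$ with $V_a$ set to zero; it is independent of $V_a$. The $a$th block rows satisfy $G_{a\cdot}=G^{(a)}_{a\cdot}+G_{aa}V_aG^{(a)}_{a\cdot}$. Since $\EE V_a=0$,
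\begin{equation}\label{eq:cav}
\EE[V_aG_{a\cdot}]=\EE[V_aG_{aa}V_aG^{(a)}_{a\cdot}].
\end{equation}
The right side has Frobenius norm at most $2\delta\,\EE\beta_{aa}^{1/2}$. Therefore
\begin{equation}\label{eq:bias}
\|\EE G-J\|_2^2=\|J\,\EE[VG]\|_2^2\le4\delta^4\,\EE S .
\end{equation}

{\it Step 2: the mean of $S$.} Apply (\ref{eq:es}) to the real and imaginary parts of the entries of $G_{ab}$. By (\ref{eq:one}),
\[
\EE\|G_{ab}-\EE G_{ab}\|_2^{2p}\le C\,\EE\{(\beta^2)_{ab}\}^p,\qquad p=1,2.
\]
Note that $\sum_a(\beta^2)_{aa}=R$, while $\sum_{a,b}\{(\beta^2)_{ab}\}^2\le\|\beta\|^2R\le C\delta^4R$. Now write $G=J+(\EE G-J)+(G-\EE G)$. The blocks of $\EE G-J$ are bounded, so (\ref{eq:bias}) also controls the sum of their fourth powers. We obtain
\[
\EE S\le C(N+\delta^4\EE S+\EE R),\qquad\EE R\le C(N+\delta^4\EE S+\delta^4\EE R).
\]
Inserting the second inequality in the first gives $\EE(S+R)\le CN+C\delta^4\EE(S+R)$. Thus $\EE S\le CN$ if $\delta_0$ is small.

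{\it Step 3: the mean of $\Phi$.} Since $G^{(a)}_{aa}=(\Id+G_{aa}V_a)^{-1}G_{aa}$, eq.~(\ref{eq:cav}) gives $|\EE\tr(V_aG_{aa})|\le2\EE\beta_{aa}$. The same computation with $G(sV)$, $0\le s\le1$, gives $|\EE\tr\{VG(sV)\}|\le2s\,\EE S(sV)$. This is at most $CN$, by Step 2 applied to $sV$. As
\[
\Phi=\tfrac12\int_0^1\Re\tr\{VG(sV)\}\,ds,
\]
we have $\EE\Phi\le CN$.

{\it Step 4: exponential moments.} By (\ref{eq:one}),
\[
S-S^k\le2\sum_a\|G_{aa}\|_2\|G_{aa}-G^k_{aa}\|_2\le8\sum_a\beta_{ka}\beta_{aa}^{1/2}.
\]
Hence $\Lambda_+(S)\le64\|\beta\|^2S\le C\delta^4S$. If $\delta_0$ is small, the variable $Y=3C_1S$ satisfies $3\Lambda_+(Y)\le Y$, and (\ref{eq:ees}) gives $\log\EE e^Y\le2\EE Y$. Also $3\Lambda_+(\Phi)\le Y$ by (\ref{eq:one}). A second use of (\ref{eq:ees}) yields $\log\EE e^\Phi\le\EE\Phi+\EE Y\le CN$. $\quad\Box$

\medskip
We use Theorem \ref{th:det} in two ways. In the first, the independent blocks are the random phases. Write $\widehat D_{jl}=T^{-1}\sum_{s,t}D_{st}e^{-is\lambda_j+it\lambda_l}$.

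\begin{Corollary}\label{co:D}
Let $A=\emptyset$, and let $D$ be a nonrandom real symmetric matrix with $\|D\|\le\delta_0$. Then
\[
\|\Pi h_D\|_\gamma^2\le e^{Cn(D)},\qquad n(D)=\sum_j\big(|\widehat D_{jj}|^2+|\widehat D_{j,-j}|^2\big)+\sum_{j,l}|\widehat D_{jl}|^4 .
\]
\end{Corollary}

\paragraph{Proof of Corollary \ref{co:D}.}
The determinant in (\ref{eq:second}) is $\det(\Id-VJ)$ with
$V=\left(\begin{smallmatrix}0&U\\U'&0\end{smallmatrix}\right)$ and $J=\mathrm{diag}(D,D)$. Pass to the real basis of sines and cosines, and group the coordinates that belong to the same pair $\{j,-j\}$. Then $V$ has independent centered symmetric blocks of size at most four and norm one, and $N(J)\le Cn(D)$. $\quad\Box$

\medskip
In the second use, the independent blocks are the complex variances of Proposition \ref{pr:mix}.

\begin{Theorem}\label{th:chi}
There is an absolute constant $\delta_1>0$ such that the following holds under Assumption (G$_\delta$) with $\delta\le2\delta_1$. For every $T$ and every $A$, the density $H=h^{\otimes T}$ of $\boldsymbol\epsilon=[\epsilon_1,\ldots,\epsilon_T]'$ satisfies
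\[
\|\Pi H\|_\gamma^2\le\exp\{C\delta^4(1+Q_A)\}.
\]
\end{Theorem}

\paragraph{Proof of Theorem \ref{th:chi}.}
By Proposition \ref{pr:mix}, $H=\EE h_D$, where $D$ is diagonal with i.i.d.\ centered entries of modulus $6\delta$. The determinant in (\ref{eq:second}) is $\det(\Id-VJ)$ with
\[
V=(6\delta)^{-1}\mathrm{diag}(\bar D_1,D_2),\qquad J=6\delta\begin{pmatrix}0&U\\U'&0\end{pmatrix}.
\]
Condition on $U$ and apply Theorem \ref{th:det} with blocks of size one. The diagonal of $J$ vanishes, so $N(J)=2(6\delta)^4\sum U_{st}^4$. Proposition \ref{pr:U} completes the proof. $\quad\Box$

\medskip
The dependence on $A$ is of the right order for every set $A$, as the next corollary shows.

\begin{Corollary}\label{co:minimax}
Let $X_t=\epsilon_t$. Over the laws satisfying Assumption (G$_{\delta_1}$), the minimax mean squared error of $A$-based estimators of $\kappa_4$ lies between $c/(1+Q_A)$ and $C/(1+Q_A)$.
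\end{Corollary}

\paragraph{Proof of Corollary \ref{co:minimax}.}
Take $\delta=\delta_1(1+Q_A)^{-1/4}$, and compare $W=0$ with $W=\pm\sqrt\delta$. The values of $\kappa_4$ differ by $2\delta^2$, and the laws of $U\boldsymbol\epsilon$ have bounded $\chi^2$ divergence by Theorem \ref{th:chi}. Le Cam's two-point method (Tsybakov, 2009, Theorem 2.2) gives the lower bound.

For the upper bound we may assume $Q_A\ge1$, since otherwise the estimator $0$ suffices. Let $P$ be the orthogonal projection onto the frequencies in $A$, let $y=P\boldsymbol\epsilon$ and $a=|A|/T$, and put
\[
\widehat\kappa=Q_A^{-1}\sum_t(y_t^4-6ay_t^2+3a^2).
\]
Let $P_k$ be the matrix with entries $(P_{st})^k$. The joint cumulant of $k$ copies of $y_s$ and $l$ copies of $y_t$ is $\kappa_{k+l}(P_kP_l)_{st}$. Since $\mathrm{Var}(y_t)=a$ and $\|P_2\|_2^2=Q_A$, the estimator is unbiased. In the cumulant expansion of its variance, odd cumulants vanish, and the centering removes all pairs lying within one factor. Thus $Q_A^2\mathrm{Var}(\widehat\kappa)$ is a combination, with bounded coefficients, of
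\[
\|P_2\|_2^2,\quad\tr P_2^3,\quad\|P_2^2\|_2^2,\quad\tr(P_3PP_3P),\quad\tr(PP_3^2),\quad\textstyle\sum_{s,t}(P_4^2)_{st}.
\]
For $k\ge2$, the rows of $P_k$ have absolute sum at most one, and $\|P_k\|_2^2\le Q_A$. So each term is at most $Q_A$ in modulus. $\quad\Box$

\medskip
When no phases are seen, we can identify the law of the whole periodogram.

\begin{Theorem}\label{th:tv}
Let $X_t=\sum_k\psi_k\epsilon_{t-k}$ under Assumptions (L) and (G$_{\delta_1}$), and let ${\bf Z}$ be independent of $\boldsymbol\epsilon$. As $T\to\infty$, the total variation distance between the laws of
\[
\left(\frac{I_T(\lambda_j)}{f(\lambda_j)}\right)_{j\in\ZZ_T}
\qquad\mbox{and}\qquad
\left(\frac{\sum_{t=1}^T\epsilon_t^2}{\sum_{t=1}^TZ_t^2}\,|\widetilde Z_j|^2\right)_{j\in\ZZ_T}
\]
tends to zero.
\end{Theorem}

\paragraph{Proof of Theorem \ref{th:tv}.}
Take $A=\emptyset$ and $H_0=h^{\otimes T}$, and let $\Pi_0$ denote averaging over the full orthogonal group. Then $\Pi_0H_0$ is the density of $|\boldsymbol\epsilon|\,{\bf Z}/|{\bf Z}|$. It suffices to show that its $L^1(\gamma)$ distance from the density of $U\Psi^{-1}{\bf X}$ tends to zero.

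{\it Step 1: end effects.} By Wiener's lemma, $1/\psi$ has absolutely summable Fourier coefficients $\chi_i$. With $\mathsf S$ the circular shift, (\ref{eq:edge}) gives
\[
\Psi^{-1}{\bf X}=\boldsymbol\epsilon+\sum_{i,k}\chi_i\psi_k\,\mathsf S^i\Delta_k\epsilon .
\]
Restrict the sum to $|i|,|k|\le\ell$. By (\ref{eq:kl}) and Pinsker's inequality, the resulting error in total variation tends to zero as $\ell\to\infty$, uniformly in $T$.

Let $\Gamma$ consist of the first $2\ell$ and the last $2\ell$ time points, with $T>4\ell$. Outside $\Gamma$, the truncated vector equals $\boldsymbol\epsilon$. On $\Gamma$, it is a fixed linear function of innovations whose indices lie in $\Gamma$ or outside $[1,T]$. This function has full rank when $\ell$ is large. So the truncated vector has a density
\[
H(x)=\omega(x_\Gamma)\prod_{t\notin\Gamma}h(x_t),
\]
where $\omega$ does not depend on $T$.

Let $\mathcal O$ be the Ornstein--Uhlenbeck operator, which maps the density of ${\bf Y}$ to that of $({\bf Y}+{\bf Z})/\sqrt2$. Then $h=\mathcal Oh_*$, where $h_*>0$ is the density of $\sqrt2\,W+\sqrt{1-2\tau}\,Z$. The latter law satisfies (G$_{2\delta_1}$). The operator $\mathcal O$ is a contraction of $L^1(\gamma)$ whose range contains the polynomials. Hence the functions $\mathcal O(\omega_*h_*^{\otimes4\ell})$ with $\omega_*$ bounded are dense in $L^1(\gamma)$. Since $\Pi$ is also an $L^1$ contraction, we may assume that $\omega$ is of this form, possibly signed, with $\int\omega\,d\gamma=1$. We shall prove that then $\|\Pi H-\Pi_0H_0\|_\gamma\to0$.

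{\it Step 2: high degrees.} We have $\Pi H=\mathcal O\,\Pi(\omega_*h_*^{\otimes T})$ and $|\Pi(\omega_*h_*^{\otimes T})|\le\sup|\omega_*|\,\Pi h_*^{\otimes T}$. The last function is bounded in $L^2(\gamma)$, uniformly in $T$, by Theorem \ref{th:chi}. The operator $\mathcal O$ multiplies the Hermite component of degree $d$ by $2^{-d/2}$. So the components of degree $d$ of $\Pi H$, and likewise of $\Pi_0H_0$, have norm $O(2^{-d/2})$ uniformly in $T$. It remains to treat each fixed degree.

{\it Step 3: a fixed degree.} The Bargmann transform $H\mapsto\int H(x)e^{z'x-z'z/2}d\gamma$ sends Hermite polynomials to monomials. It is an isometry for the norm $\|\sum c_\alpha z^\alpha\|^2=\sum\alpha!\,|c_\alpha|^2$, which is invariant under unitary changes of variables (Bargmann, 1961), and it commutes with rotations. The transform of $H$ is
\[
\Omega(z_\Gamma)\prod_{t=1}^T\phi(z_t)=\Omega(z_\Gamma)\exp\Big\{\sum_{k\ge4}\frac{\kappa_k}{k!}\,p_k\Big\},\qquad p_k=\sum_tz_t^k,
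\]
where the power series $\Omega$ does not depend on $T$ and $\Omega(0)=1$. The projection $\Pi$ annihilates odd degrees. The part of degree $2m$ is a fixed linear combination of terms
\[
\mathcal M=z_{t_1}\cdots z_{t_s}\,p_{k_1}\cdots p_{k_r},\qquad s+k_1+\cdots+k_r=2m,\quad k_i\ge4 .
\]
In the variables $w_j=\widetilde z_j$ we have $p_k=T^{1-k/2}\sum_{j_1+\cdots+j_k=0}w_{j_1}\cdots w_{j_k}$. So $\mathcal M$ is $T^{r-m}$ times a sum of monomials $w_{j_1}\cdots w_{j_{2m}}$ with coefficients of modulus one. The sum runs over the tuples in which each of the $r$ groups of indices adds to zero. A sum over any $\nu$ such tuples has norm at most $\sqrt{(2m)!\,\nu}$. The projection $\Pi$ keeps exactly those tuples whose positions can be paired so that paired indices are opposite.

Fix a pairing. Form a graph with one vertex for each of the $r$ groups, one extra vertex for the $s$ remaining positions, and an edge for each of the $m$ pairs. Let $u\le r$ be the number of components that do not contain the extra vertex. A spanning forest has $r-u$ edges, and the zero-sum constraints determine the indices on these edges from the others. So at most $T^{m-r+u}$ tuples fit the pairing, and they contribute a norm of order at most
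\[
T^{r-m}\,T^{(m-r+u)/2}=T^{(r+u-m)/2}.
\]
As $m\ge2r$, this tends to zero unless $s=0$, all $k_i=4$, and every pair lies within a group.

Consequently $\Pi\mathcal M\to0$ unless $\mathcal M=p_4^r$. In that case there are $3^r$ pairings within groups, and each contributes $T^{-r}(z'z)^{2r}$. Only $O(T^{2r-1})$ tuples fit two of them, so
\[
\|\Pi p_4^r-3^rT^{-r}(z'z)^{2r}\|\to0 .
\]
Thus, in each degree, the transform of $\Pi H$ is within $o(1)$ of a rotation-invariant polynomial that does not depend on $\Omega$. The same polynomial approximates the transform of $\Pi H_0$, and hence that of $\Pi_0H_0=\Pi_0\Pi H_0$. $\quad\Box$

\begin{Remark}\rm
Theorem \ref{th:tv} explains the barrier. The kurtosis reaches the periodogram only through the variance of the single number $\sum\epsilon_t^2$, and a variance cannot be learned from one observation. It also shows that, for these processes, {\it every} scale-invariant function of the periodogram has asymptotically the same law as in the Gaussian case; no smoothness is needed.

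Some restriction on the innovations is necessary. For noise with values $\pm1$, the sum $\sum_jI_T(\lambda_j)\cos\lambda_j$ is an integer, and the conclusion fails. We have not determined the largest admissible $\delta$, nor treated skewed innovations. Neither matters in the next section, where these laws serve only as counterexamples.
\end{Remark}

\section{Consequences for resampling}\label{se:resampling}

\subsection{Confidence intervals from the periodogram}

Let $f=|\psi|^2$ under Assumption (L), let $k\ge0$ be an integer, and put $f_s(\lambda)=f(\lambda)(1+s\cos k\lambda)$ for $|s|<1$. The filter $\psi(\lambda)\sqrt{1+s\cos k\lambda}$ also satisfies (L). Let $\theta$ be any real functional of the spectral density whose values $\theta_s$ at $f_s$ satisfy, for some $c_0>0$ and $s_0\in(0,1)$,
\begin{equation}\label{eq:ident}
|\theta_s-\theta_{s'}|\ge c_0|s-s'|\qquad\mbox{for }|s|,|s'|\le s_0 .
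\end{equation}
Every spectral mean and every ratio satisfies (\ref{eq:ident}) for some $k$. Indeed, the derivative of $\theta_s$ at zero is a nonzero multiple of $\langle gf\cos(k\,\cdot)\rangle$, and these numbers cannot all vanish.

\begin{Theorem}\label{th:zero}
Assume (\ref{eq:ident}). Let $\mathcal C_T$ be a periodogram-based interval whose length is $O_P(T^{-1/2})$ for each Gaussian process with spectral density $f_s$, $|s|\le s_0$. Then for every $\eta>0$ there is a process that satisfies Assumption (B), has spectral density $f_s$ for some $|s|\le s_0$, and for which
\[
\liminf_{T\to\infty}P(\theta_s\in\mathcal C_T)<\eta .
\]
\end{Theorem}

The process does not vary with $T$, and it is finitely dependent if the filter is finite. The theorem covers intervals of any form, including conservative and self-normalized ones.

\paragraph{Proof of Theorem \ref{th:zero}.}
We build a process whose periodogram resembles that of a Gaussian process with a randomly displaced parameter. We may assume that $s_0\le\delta_0/4$.

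{\it Step 1: the process.} Let $L$ be an integer so large that $\delta=L^{-1/4}\le s_0/2$. Let $\xi_t$ be the sign of a moving sum of $L$ i.i.d.\ standard Gaussian variables. The sequence $\xi$ is stationary, symmetric and $L$-dependent. Its autocovariance at lag $l$ is $(2/\pi)\arcsin\{(1-|l|/L)_+\}$, so its long-run variance is at least $2L/\pi$.

Let $K_t=({\bf u}_t{\bf u}_{t+k}'+{\bf u}_{t+k}{\bf u}_t')/2$, where the ${\bf u}_t$ are the coordinate vectors. For $|s|\le s_0/2$, let $\{e_t\}$ be, given $\xi$, centered Gaussian with covariance operator
\[
\Sigma=\Id+\sum_{t\in\ZZ}(s+\delta\xi_t)K_t,\qquad\|\Sigma-\Id\|\le s_0 .
\]
Then $\{e_t\}$ is strictly stationary and finitely dependent. It has all moments, and its spectral density is $1+s\cos k\lambda$. Hence $X_t=\sum_l\psi_le_{t-l}$ satisfies Assumption (B) and has spectral density $f_s$.

Now draw $s$ uniformly from $[-s_0/2,s_0/2]$, independently of $\xi$. Put $\bar\xi=T^{-1}\sum_{t=1}^T\xi_t$ and $\sigma=s+\delta\bar\xi$. Let $\Sigma_\sigma$ be the circulant matrix with eigenvalues $1+\sigma\cos k\lambda_j$. Let $\pi_1,\pi_2,\pi_3$ be the probabilities that $\theta_s\in\mathcal C_T$ when the interval is computed from
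\[
{\bf X},\qquad\Psi{\bf e},\qquad\Psi\Sigma_\sigma^{1/2}{\bf Z},
\]
respectively, with ${\bf Z}$ independent of $(s,\xi)$. Call $\pi_i$ {\it negligible} if $\lim_{L\to\infty}\limsup_{T\to\infty}\pi_i=0$.

{\it Step 2: $\pi_3$ is negligible.} For a fixed value of $\sigma$, let $P_\sigma$ be the law of $\Psi\Sigma_\sigma^{1/2}{\bf Z}$. By Proposition \ref{pr:edge}, it is contiguous to the law of the Gaussian process with spectral density $f_\sigma$. So $\sqrt T|\mathcal C_T|=O_P(1)$ under $P_\sigma$. By dominated convergence,
\[
\varepsilon(M)=s_0^{-1}\int_{-s_0}^{s_0}\limsup_TP_\sigma(\sqrt T|\mathcal C_T|>M)\,d\sigma\to0\qquad\mbox{as }M\to\infty .
\]
Note that $\varepsilon(M)$ does not depend on $L$. Changing variables from $s$ to $\sigma$ at fixed $\xi$ gives
\[
\pi_3=s_0^{-1}\int_{-s_0}^{s_0}P\big(|\sigma-\delta\bar\xi|\le s_0/2,\ \theta_{\sigma-\delta\bar\xi}\in\mathcal C_T\big)\,d\sigma,
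\]
where, inside the integral, the data have law $P_\sigma$ and are independent of $\xi$. If $\sqrt T|\mathcal C_T|\le M$, then (\ref{eq:ident}) confines $\delta\sqrt T\bar\xi$ to an interval of length $M/c_0$. By the central limit theorem for $L$-dependent sequences, $\delta\sqrt T\bar\xi$ is asymptotically normal with variance at least $2\sqrt L/\pi$. Therefore
\[
\limsup_T\pi_3\le\varepsilon(M)+M/(c_0L^{1/4}).
\]
Let $L\to\infty$, and then $M\to\infty$.

{\it Step 3: $\pi_2$ is negligible.} Given $(s,\xi)$, the vector $\Sigma_\sigma^{-1/2}{\bf e}$ has density $h_D$, where
\[
\Sigma_\sigma^{1/2}D\,\Sigma_\sigma^{1/2}=\delta\sum_{t=1}^T(\xi_t-\bar\xi)K_t-\sum_{t=T-k+1}^T(s+\delta\xi_t)K_t .
\]
Here $T>k$, and the indices in $K_t$ are read modulo $T$. We have $\|D\|\le2s_0/(1-s_0)\le\delta_0$. Since
\[
(\widehat K_t)_{jl}=(2T)^{-1}e^{-it(\lambda_j-\lambda_l)}(e^{ik\lambda_l}+e^{-ik\lambda_j}),
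\]
it follows that
\[
|\widehat D_{jl}|\le2\delta T^{-1/2}|\widetilde\xi_{j-l}|\,{\bf 1}\{j\ne l\}+2k/T .
\]
Using $\sum_j|\widetilde\xi_j|^2=T$, we obtain
\[
n(D)\le C\delta^2+C\delta^4T^{-1}\sum_j|\widetilde\xi_j|^4+C_k/T .
\]
Moreover, $\EE|\widetilde\xi_j|^2\le2L$ and $\EE|\widetilde\xi_j|^4\le3(\EE|\widetilde\xi_j|^2)^2+C_L/T$. So $T^{-1}\sum_j\EE|\widetilde\xi_j|^4\le6L+o(1)$. Because $\delta^4L=1$, we conclude that $\limsup_T\EE\,n(D)\le C$, with a constant that does not depend on $L$.

The matrix $U$ commutes with $\Psi\Sigma_\sigma^{1/2}$ and leaves $\mathcal C_T$ unchanged. Apply (\ref{eq:cs}) and Corollary \ref{co:D} conditionally on $(s,\xi)$, on the event $n(D)\le M$. The inequalities of Markov and Jensen then give
\[
\pi_2\le M^{-1}\EE\,n(D)+e^{CM}\pi_3^{1/2}\qquad\mbox{for every }M>0 .
\]
Hence $\pi_2$ is negligible.

{\it Step 4: conclusion.} By Proposition \ref{pr:edge}, the divergence between the laws of $(s,{\bf X})$ and $(s,\Psi{\bf e})$ is at most $C_\psi$, uniformly in $L$ and $T$. By (\ref{eq:ent}), $\pi_1$ is negligible. Fix $L$ with $\limsup_T\pi_1<\eta$. By Fatou's lemma, the average over $s$ of $\liminf_TP(\theta_s\in\mathcal C_T)$ is less than $\eta$, so some $s$ has the required property. $\quad\Box$

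\subsection{Too few phases}

\begin{Theorem}\label{th:lower}
Let $f=|\psi|^2$ under Assumption (L), and let $\theta$ be a spectral mean or a ratio. There is a process $\{X_t\}$ satisfying Assumption (B), with spectral density $f$ and $\ggF>0$, for which the following holds. If $Q_{A_T}=O(1)$, then any $A_T$-based statistic that converges in probability to a constant for the Gaussian process with spectral density $f$ converges to the same constant for $\{X_t\}$. This also holds along subsequences. If $\langle gf\rangle\ne0$, the process can be taken to be linear.
\end{Theorem}

In particular, no $A_T$-based estimator of $v$ is consistent for both processes. The same is true of a bootstrap or subsampling distribution, as is seen by evaluating its distribution function at a nonzero point.

\paragraph{Proof of Theorem \ref{th:lower}.}
Choose $k$ with $\langle gf\cos(k\,\cdot)\rangle\ne0$, and put $f_\pm=f\,(1\pm s\cos k\lambda)/2$. Choose $s\in(0,1)$ so that $\langle gf_+\rangle\ne0$. Then $f_\pm=|\psi_\pm|^2$ for filters satisfying (L). Let $\{\epsilon_t\}$ satisfy (G$_{\delta_1}$) with $\kappa_4>0$. For example, let $W^2=\delta_1$ with probability $1/6$ and $W=0$ otherwise.

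Let $\{X_t\}$ be the sum of $\psi_+$ applied to $\{\epsilon_t\}$ and $\psi_-$ applied to independent Gaussian white noise. It satisfies (B), has spectral density $f$, and has $\ggF=\kappa_4\langle gf_+\rangle^2>0$.

By Proposition \ref{pr:edge}, applied to each summand, ${\bf X}$ is contiguous to $\Psi_+\boldsymbol\epsilon+\Psi_-{\bf Z}$. An $A_T$-based statistic is unchanged if we multiply this vector by $U$, and the product has the law of $\Psi_+U\boldsymbol\epsilon+\Psi_-{\bf Z}$. By Theorem \ref{th:chi} and (\ref{eq:cs}), this is contiguous to $\Psi_+{\bf Z}^\circ+\Psi_-{\bf Z}$, with ${\bf Z}^\circ$ an independent copy of ${\bf Z}$. The last vector has the law of $\Psi{\bf Z}$. By Proposition \ref{pr:edge} again, it is contiguous to the Gaussian process with spectral density $f$. Contiguity is transitive and preserves convergence in probability to a constant.

If $\langle gf\rangle\ne0$, the same proof works with $\psi_+=\psi$ and no second summand. $\quad\Box$

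\subsection{Corrected skip-sampling}

Let $q$ be a positive integer and $b=T/q$, which need not be an integer. Put $n=\lfloor(T-1)/(2q)\rfloor$ and $\mu_\ell=\lambda_{q\ell}=2\pi\ell/b$. Up to end terms, the skip-sample statistics and the variance estimator of McElroy and Politis (2022) are
\[
\widehat\theta_b^{(j)}=\frac1b\sum_{\ell=1}^{n-1}g^\star(\mu_\ell)I_T(\lambda_{q\ell+j}),\qquad
\widehat v_b=\frac bq\sum_{j=1}^q\Big(\widehat\theta_b^{(j)}-\frac1q\sum_{i=1}^q\widehat\theta_b^{(i)}\Big)^2 .
\]
We add a correction computed from the single skip-sample $Y_\ell=\widetilde X_{q\ell}$, $1\le\ell\le n$. For a positive integer $M$, let
\[
\widehat F_b=\frac T{b^2M}\sum_{r=1}^M\ \sum_{\substack{1\le\ell,k\le n-M\\|\ell-k|>M}}g^\star(\mu_\ell)g^\star(\mu_k)\,Y_\ell\bar Y_{\ell+r}\bar Y_kY_{k+r}.
\]
This is real, as exchanging $\ell$ and $k$ shows. The use of lagged products $Y_\ell\bar Y_{\ell+r}$ comes from the orthogonal samples of Subba Rao (2018), which are computed from the full DFT. Here we use only $|A|=2n\le b$ ordinates, and we remove the terms near the diagonal, which would otherwise dominate.

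\begin{Theorem}\label{th:upper}
Assume (B), and let $q\to\infty$, $q^2/M\to0$ and $M/b\to0$. Then
\[
\widehat v_b\convinp\langle gg^\star f^2\rangle\qquad\mbox{and}\qquad\widehat F_b\convinp\ggF .
\]
The conditions hold whenever $b=o(T)$ and $b/T^{2/3}\to\infty$, with $M=\lceil q\sqrt b\,\rceil$.
\end{Theorem}

\paragraph{Proof of Theorem \ref{th:upper}.}
We expand cumulants of products over indecomposable partitions (Brillinger, 1981, Theorem 2.3.2). Singletons do not contribute. Call a block {\it balanced} if its frequency indices add to zero in $\ZZ_T$. By (\ref{eq:cum}), a partition of eight DFT ordinates with exactly $p$ balanced blocks contributes $O(T^{p-4})$, and $p\le4$.

{\it The limit of $\widehat v_b$.} Put $s_j=\sqrt b\,(\widehat\theta_b^{(j)}-\EE\widehat\theta_b^{(j)})$. Since $f$ is Lipschitz, the means $\EE\widehat\theta_b^{(j)}$ differ from each other by $O(1/b)$. So it suffices to consider the sample variance of the $s_j$. For $0<a,a'<T/2$, eq.~(\ref{eq:cum}) gives
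\[
\mathrm{Cov}\{I_T(\lambda_a),I_T(\lambda_{a'})\}=f(\lambda_a)^2{\bf 1}\{a=a'\}+O(1/T).
\]
Hence, uniformly in $i$ and $j$,
\[
\mathrm{Cov}(s_i,s_j)=\{\langle gg^\star f^2\rangle+o(1)\}{\bf 1}\{i=j\}+O(1/q).
\]

Next consider $\mathrm{cum}(s_i,s_i,s_j,s_j)$. An indecomposable partition defines a connected graph whose vertices are the blocks and whose edges are the four periodogram factors. In a rooted spanning tree, each balanced vertex other than the root determines the frequency on the edge to its parent. So $O(b^{5-p})$ choices of the four frequencies give $p$ balanced blocks. Their total contribution is $O(b^{-2}b^{5-p}T^{p-4})=O(1/b)$. It follows that
\[
\mathrm{Var}\Big(q^{-1}\sum_js_j^2\Big)=O(1/b+1/q),\qquad\EE\Big(q^{-1}\sum_js_j\Big)^2=O(1/q),
\]
which proves the first limit.

{\it The mean of $\widehat F_b$.} The integers $\ell,\ell+r,k,k+r$ are distinct and lie in $[1,n]$. So no pair among the four factors is balanced, and
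\[
\EE[Y_\ell\bar Y_{\ell+r}\bar Y_kY_{k+r}]=T^{-1}F(\mu_\ell,-\mu_{\ell+r},-\mu_k)+O(T^{-2}).
\]
Since $F$ is uniformly continuous and $M/b\to0$, a Riemann sum gives
\[
\EE\widehat F_b\to\frac1{(2\pi)^2}\int_0^\pi\!\!\int_0^\pi g^\star(\lambda)g^\star(\omega)F(\lambda,-\lambda,-\omega)\,d\lambda\,d\omega=\ggF .
\]
The last equality holds because $F(\lambda,-\lambda,\omega)$ is even in each of $\lambda$ and $\omega$.

{\it The variance of $\widehat F_b$.} This is $T^2(b^2M)^{-2}$ times a sum, with bounded weights, over two triples $(\ell,k,r)$ and $(\ell',k',r')$ and over the partitions that connect the two rows of four ordinates. The indices in each row add to zero. Since $qn<T/2$, the condition that a block be balanced restricts a signed sum of the integers $\ell,\ell+r,\ldots,k'+r'$ to $O(1)$ values. We count the pairs of triples according to $p$.
\begin{itemize}
\item For $p\le1$, we use the trivial count $O(b^4M^2)$.
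\item For $p=2$, some balanced block meets a row in a nonempty proper subset, because the partition connects the rows. This determines one of the six variables from the others, up to $O(1)$ choices. The count is $O(b^4M)$.
\item For $p=3$, there is no fourth block, since it would be balanced too. The block sizes are thus $(2,2,4)$ or $(2,3,3)$. No balanced block of size two or three lies within a row. In both cases, two of the blocks therefore contain exactly one position of the second row. Given the first row, two of $\ell',\ell'+r',k',k'+r'$ are determined up to $O(1)$ choices. The count is $O(b^3M)$.
\item For $p=4$, the blocks are pairs joining the rows, so the first row determines the second. The count is $O(b^2M)$.
\end{itemize}
Multiplying each count by $T^{p-4}$ gives
\[
\mathrm{Var}(\widehat F_b)=O\Big(\frac1T+\frac1M+\frac qM+\frac{q^2}M\Big)\to0 .
\]
Finally, $b/T^{2/3}\to\infty$ is equivalent to $q/\sqrt b\to0$, which proves the last assertion. $\quad\Box$

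\begin{Remark}\label{re:ratio}\rm
The estimator $\widehat v_b+\widehat F_b$ is a quadratic form in $g$. By polarization, it remains consistent when $g=g_1-\theta g_2$ is replaced by $g_1-\widehat\theta_Tg_2$. Dividing by the square of the usual estimate of $\langle g_2f\rangle$ therefore handles ratio statistics, with no linearity assumption. The first limit in Theorem \ref{th:upper} used only $b\to\infty$ and $q\to\infty$. So Corollary 2 of McElroy and Politis (2022) needs neither $b=o(\sqrt T)$ nor its assumption on the covariances of squared roots.
\end{Remark}

The two bounds meet.

\begin{Corollary}\label{co:threshold}
Let $\theta$ be a spectral mean or a ratio, and let $N_T\ge0$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] There are sets $A_T$ with $|A_T|\le N_T$ and an $A_T$-based estimator of the limit law of $\sqrt T(\widehat\theta_T-\theta)$ that is consistent for every process satisfying Assumption (B) for which $\theta$ is defined.
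\item[(b)] $N_T/T^{2/3}\to\infty$.
\end{enumerate}
\end{Corollary}

\paragraph{Proof of Corollary \ref{co:threshold}.}
If (b) holds, choose $q\to\infty$ so that $b\le N_T$ and $b/T^{2/3}\to\infty$, and take $A_T=\{\pm q\ell:1\le\ell\le n\}$. Theorem \ref{th:upper} and Remark \ref{re:ratio} give a consistent $A_T$-based estimator $\widehat v$ of $v$. Then $N(0,\max\{\widehat v,0\})$ is consistent for the limit law.

If (b) fails, then $Q_{A_T}\le N_T^3/T^2$ is bounded along a subsequence, for any choice of $A_T$. Theorem \ref{th:lower} then rules out (a). $\quad\Box$

\begin{Remark}\rm
The lower bounds concern the untapered periodogram of the full sample at the Fourier frequencies, which is the setting of McElroy and Politis (2022), and sets $A$ chosen without looking at the data. They make no claim about tapered or zero-padded periodograms. Periodograms of blocks depend on the phases of the full DFT, so there is no conflict with the validity of the hybrid methods cited in the Introduction. Theorem \ref{th:zero} shows that those methods could not have dispensed with the phases.
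\end{Remark}

\end{document}
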